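\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\Ly}{{\mathcal L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of KdV Solitons in $H^s$]{A Short Proof of the Stability of
KdV Solitons in $H^s$, $0\leq s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raynor and Staffilani proved that a solution of the Korteweg--de Vries equation
which starts at a small $H^s$ distance $\sigma$ from the solitons, $0\leq s<1$,
stays within $O(t^{1-s+\epsilon}\sigma)$ of them for a long time. We give a short
proof of the stronger bound $O(\sigma)$, valid for all time. We replace the
smoothing operator of the $I$-method by the inverse of the Gardner transform.
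The resulting Lyapunov functional is exactly conserved, and it is coercive
uniformly in the frequency cutoff. An integration over the cutoff gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+(u^2)_x=0,\qquad u(0)=u_0\in H^s(\R),\quad 0\leq s<1.
\end{equation}
The problem is globally well-posed \cite{B,KPV}. Smooth solutions conserve
$\|u\|_{L^2}$ and the Lyapunov functional
\[
\Ly(u)=\int_\R\Big(u_x^2+u^2-\frac23u^3\Big)\,dx .
\]
The soliton of speed one is the solution $\psi(x-t)$, where
\begin{equation}\label{ODE}
\psi(x)=\tfrac32\sech^2(x/2),\qquad \psi''-\psi+\psi^2=0 .
\end{equation}
We write $\Sigma$ for the set of translates of $\psi$.

Benjamin \cite{Be} and Bona \cite{Bo} used these two conservation laws to show
that $\Sigma$ is stable in $H^1$; see also Weinstein \cite{W}. Below $H^1$ the
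functional $\Ly$ is not defined. Raynor and Staffilani \cite{RS}, adapting the
$I$-method argument of \cite{CKSTT}, proved that if
$\sigma=\dist_{H^s}(u_0,\Sigma)$ is small, then
\begin{equation}\label{RS}
\dist_{H^s}(u(t),\Sigma)\lesssim t^{1-s+\epsilon}\sigma
\qquad\text{for }1\leq t\ll\sigma^{-1/(1-s+\epsilon)} .
\end{equation}
Their proof rests on multilinear estimates in $X^{s,b}$ spaces, a modulation
equation, and an iteration in time.

Stability for all time in $L^2$ is due to Merle and Vega \cite{MV}, who used the
Miura transform; another proof is in \cite{MT}. Alejo, Mu\~noz and Vega
\cite{AMV} simplified the argument by using the Gardner transform, and obtained
$L^2$ bounds linear in the initial error, for sums of solitons as well.
Buckmaster and Koch \cite{BK} treated all integers $s\geq-1$. Killip and
Vi\c{s}an \cite{KV} proved the stability of multisolitons for every real
$s\in[-1,1]$, by perturbation determinants and concentration compactness. Their
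theorem gives no rate in $\sigma$, so it does not contain \eqref{RS}. We prove
the following estimate, which for $0<s<1$ is new as far as we know.

\begin{theorem}\label{main}
There are absolute constants $\sigma_0>0$ and $C$ with the following property.
If $0\leq s<1$ and $\sigma=\dist_{H^s}(u_0,\Sigma)<\sigma_0$, then the solution of
\eqref{kdv} satisfies
\[
\dist_{H^s}(u(t),\Sigma)\leq C\sigma\qquad\text{for all }t\in\R .
\]
\end{theorem}

This contains \eqref{RS}, the main theorem of \cite{RS}.\footnote{Theorem 1.1 of
\cite{RS} is printed without an implicit constant or a lower bound on $t$. Read
literally it fails at $t=0$, and the proof there ends with $\lesssim$, as in
\eqref{RS}. Theorem~\ref{main} also gives the inequality with constant one as
soon as $t^{1-s+\epsilon}\geq C$.}

The $I$-method evaluates $\Ly$ on a linear smoothing of $u$ above a frequency
$N$, and its main task is to estimate the failure of conservation. We smooth $u$
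nonlinearly instead, by solving
\begin{equation}\label{G}
u=w+\frac{w_x}{N}-\frac{w^2}{3N^2}
\end{equation}
for $w$. This is the Gardner transform \cite{MGK}, and $w$ obeys exact
conservation laws, so there is no error to estimate. We then apply Benjamin's
argument to $w$. For rough data and large $N$, the function $w$ is far from
$\Sigma$ in $H^1$. However, the terms of degree three and higher in the Lyapunov
functional contain no derivatives, so closeness in $L^2$ is enough. We thus get
one stability estimate for each large $N$, all with the same constant and the
same translation. Their weighted integral over $N$ is the $H^s$ estimate. This
supplies the interpolation between $L^2$ and $H^1$ stability which is mentioned
as a difficulty in a footnote of \cite{RS}.

The closest earlier work is \cite{AMV}, where \eqref{G} is solved by contraction
for one fixed large $N$ and the $H^1$ stability theory is applied to $w$. What we
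add is the uniformity in $N$ and its use for fractional $s$. Recovering Sobolev
norms from a one-parameter family of conserved quantities is an idea of
\cite{KVZ,KT}; in the form used here it is the $K$-method of real interpolation
\cite{BL}. Adding the square of a constraint to a Lyapunov functional is also a
known device; see \cite{MS}.

We do not treat $s<0$. Also, unlike the $I$-method, our argument depends on an
algebraic identity special to \eqref{kdv}, and does not apply to general
nonlinearities.

Section 2 fixes notation and collects three classical facts. Section 3 proves
the estimate at each scale $N$, and Section 4 integrates it.

\section{Notation and Set-Up}

The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute from now
on. In particular they do not depend on $N$, $s$ or $t$. We write
$\langle\cdot,\cdot\rangle$ for the $L^2$ inner product,
$H^\infty=\bigcap_kH^k$, and $\|f\|_{H^s}^2=\int(1+\xi^2)^s|\hat f|^2\,d\xi$ with
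the unitary Fourier transform.

For $N\geq1$ let $I_N=(1+N^{-1}\p_x)^{-1}$. This multiplier has norm one on $H^1$,
and
\begin{equation}\label{I1}
\|I_Nf\|_{H^1}^2=\int\frac{1+\xi^2}{1+\xi^2/N^2}\,|\hat f|^2\,d\xi
\sim\int\min(1+\xi^2,N^2)\,|\hat f|^2\,d\xi .
\end{equation}
From this and $f-I_Nf=N^{-1}\p_xI_Nf$ we get
\begin{equation}\label{I2}
\|f\|_{L^2}\leq\|I_Nf\|_{H^1}\leq N\|f\|_{L^2},\qquad
\|f-I_Nf\|_{L^2}\leq N^{-1}\|I_Nf\|_{H^1}.
\end{equation}

The three facts we need are these.

\begin{enumerate}
\item Well-posedness \cite{B,KPV}. Data in $H^\infty$ give solutions of
\eqref{kdv} in $C^1(\R;H^k)$ for every $k$. For each $t\in\R$ and $s\geq0$, the
map $u_0\mapsto u(t)$ is continuous on $H^s$. We use this continuity only to pass
from smooth to rough data at the very end.

\item The Sobolev inequalities $\|g\|_{L^\infty}\lesssim\|g\|_{H^1}$ and
$\|gh\|_{H^1}\lesssim\|g\|_{H^1}\|h\|_{H^1}$.

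\item The linear estimate behind \cite{Be,Bo,W}. If
$q(z)=\int(z_x^2+z^2-2\psi z^2)\,dx$, then
\begin{equation}\label{coercive}
\|z\|_{H^1}^2\lesssim q(z)+\langle z,\psi\rangle^2+\langle z,\psi'\rangle^2
\qquad\text{for all }z\in H^1 .
\end{equation}
\end{enumerate}

For completeness we recall the standard proof of \eqref{coercive}. The operator
$A=-\p_x^2+1-2\psi$ of the form $q$ has essential spectrum $[1,\infty)$. We have
$A\psi'=0$, and $\psi'$ has exactly one zero. By Sturm's oscillation theorem, $A$
has exactly one negative eigenvalue, with eigenfunction $\chi>0$, and
$q(g)\gtrsim\|g\|_{L^2}^2$ for $g\perp\chi,\psi'$. The even function
$\zeta=\psi+\frac12x\psi'$ satisfies $A\zeta=-\psi$ and
$\langle\zeta,\psi\rangle=\frac34\|\psi\|_{L^2}^2=\frac92$. Since
$\langle\zeta,A\chi\rangle=-\langle\psi,\chi\rangle\neq0$, we have
$\langle\zeta,\chi\rangle\neq0$. So we can write $z=g+a\zeta+b\psi'$ with
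$g\perp\chi,\psi'$ and $b=\langle z,\psi'\rangle/\|\psi'\|_{L^2}^2$. Then
\[
q(g)=q(z-a\zeta)=q(z)+2a\langle z,\psi\rangle-\tfrac92a^2
\leq q(z)+\langle z,\psi\rangle^2-\tfrac72a^2 .
\]
Hence the right side of \eqref{coercive} controls $\|g\|_{L^2}^2+a^2+b^2$, and
therefore $\|z\|_{L^2}^2$. Finally, $\|z\|_{H^1}^2\leq q(z)+3\|z\|_{L^2}^2$.

\section{A First Pass: Stability at Each Scale}

We begin with a version of the theorem for smooth solutions and the norms
\eqref{I1}. Note that neither $\sigma_0$ nor $y(t)$ below depends on $N$.

\begin{prop}\label{prop}
There are absolute constants $N_0\geq1$ and $\sigma_0>0$ as follows. Let $u$ solve
\eqref{kdv} with $u_0=\psi+f_0\in H^\infty$ and $\|f_0\|_{L^2}<\sigma_0$. Then for
each $t\in\R$ there is $y(t)\in\R$ such that $f(t)=u(\cdot+y(t),t)-\psi$ satisfies
\begin{equation}\label{scale}
\|I_Nf(t)\|_{H^1}\lesssim\|I_Nf_0\|_{H^1}\qquad\text{for all }N\geq N_0,
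\end{equation}
and $\|f(t)\|_{L^2}\lesssim\|f_0\|_{L^2}$.
\end{prop}

Let $B=\{v\in L^2:\|v\|_{L^2}<4\}$. This ball is invariant under the flow, and it
contains $\psi+f$ whenever $\|f\|_{L^2}\leq1$. We first deduce the proposition
from the following lemma, and then prove the lemma.

\begin{lemma}\label{lemma}
There are absolute constants $N_0\geq1$ and $\delta\in(0,1]$, and for each
$N\geq N_0$ a translation invariant functional $E_N:B\to\R$, such that:
\begin{enumerate}
\item[(a)] $E_N$ is conserved by $H^\infty$ solutions of \eqref{kdv} in $B$;
\item[(b)] $E_N(\psi+f)\lesssim\|I_Nf\|_{H^1}^2$ if $\|f\|_{L^2}\leq\delta$;
\item[(c)] $E_N(\psi+f)\gtrsim\|I_Nf\|_{H^1}^2$ if $\|f\|_{L^2}\leq\delta$ and
$\langle f,\psi'\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\sigma_0\leq\delta/2$ and $d(t)=\dist_{L^2}(u(t),\Sigma)$. Consider a time at
which $d(t)\leq\delta$. The function $y\mapsto\|u(t)-\psi(\cdot-y)\|_{L^2}^2$ tends
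to $\|u(t)\|_{L^2}^2+6>\delta^2$ as $|y|\to\infty$, so it has a minimum point
$y(t)$. Its derivative vanishes there. Thus $\|f(t)\|_{L^2}=d(t)$ and
$\langle f(t),\psi'\rangle=0$. By the lemma, for all $N\geq N_0$,
\[
\|I_Nf(t)\|_{H^1}^2\lesssim E_N(u(t))=E_N(u_0)\lesssim\|I_Nf_0\|_{H^1}^2 .
\]
Taking $N=N_0$ and using \eqref{I2}, we find $d(t)\lesssim N_0\|f_0\|_{L^2}$. So
both conclusions hold at this time, and $d(t)\leq\delta/2$ if $\sigma_0$ is small
enough. The continuous function $d$ therefore takes no value in
$(\delta/2,\delta]$. Since $d(0)\leq\delta/2$, we have $d(t)\leq\delta/2$ for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma}]
Throughout, $N$ exceeds a large absolute constant. The first step is to invert
the Gardner transform, as in \cite{AMV}, while keeping track of $N$.

\begin{claim}\label{claim1}
For each $u\in B$, equation \eqref{G} has a unique solution $w=W_N(u)$ with
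$\|w\|_{H^1}\leq5N$. The map $W_N:B\to H^1$ is $C^1$, fixes $0$, and commutes with
translations. If $u,u+f\in B$ and $z=W_N(u+f)-W_N(u)$, then
\begin{equation}\label{diff}
\|z\|_{H^1}\sim\|I_Nf\|_{H^1},\qquad
\|z-f\|_{L^2}\lesssim N^{-1}\|I_Nf\|_{H^1}.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim1}]
Equation \eqref{G} is equivalent to
\begin{equation}\label{fixed}
w=I_Nu+\frac1{3N^2}I_N(w^2).
\end{equation}
Here $\|I_Nu\|_{H^1}<4N$, and since $H^1$ is an algebra,
\begin{equation}\label{small}
\Big\|\frac1{3N^2}I_N(gh)\Big\|_{H^1}\lesssim\frac1N\|h\|_{H^1}
\qquad\text{if }\|g\|_{H^1}\leq10N .
\end{equation}
So the right side of \eqref{fixed} is a contraction of the ball
$\|w\|_{H^1}\leq5N$ into its interior. The fixed point is $C^1$ in $u$ by the
implicit function theorem. By uniqueness, $W_N$ fixes $0$ and commutes with
translations. Subtracting two copies of \eqref{fixed} and using \eqref{small}
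gives $\|z-I_Nf\|_{H^1}\lesssim N^{-1}\|z\|_{H^1}$. Together with \eqref{I2}, this
implies \eqref{diff}.
\end{proof}

The second step is the classical computation of \cite{MGK}. Put
\[
\Ly_N(w)=\Ly(w)+\frac1{9N^2}\int w^4\,dx .
\]

\begin{claim}\label{claim2}
If $u$ is an $H^\infty$ solution of \eqref{kdv} in $B$, then $w=W_N(u)$ solves
\begin{equation}\label{gardner}
w_t+\Big(w_{xx}+w^2-\frac2{9N^2}w^3\Big)_x=0,
\end{equation}
and both $\|w\|_{L^2}$ and $\Ly_N(w)$ are constant in time.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim2}]
By Claim~\ref{claim1}, $w\in C^1(\R;H^1)$. Solving \eqref{G} for $w_x$ shows
inductively that $w\in C^1(\R;H^k)$ for all $k$. Set
\[
p=w-\frac{w^2}{3N^2},\qquad D=1+\frac1N\p_x-\frac{2w}{3N^2}.
\]
Then $u=p+w_x/N$ and $u_x=Dw_x$, and the product rule gives
\begin{align*}
u_t&=Dw_t,\\
u_{xxx}&=Dw_{xxx}-2N^{-2}w_xw_{xx},\\
2uu_x&=D(2pw_x)+2N^{-2}w_xw_{xx}.
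\end{align*}
Adding, we obtain $Dh=0$, where $h=w_t+w_{xxx}+2pw_x$ is the left side of
\eqref{gardner}. This says that $h=\frac1{3N^2}I_N(2wh)$, so $h=0$ by
\eqref{small}. Multiplying \eqref{gardner} by $w$ and integrating shows that
$\|w\|_{L^2}$ is constant. Finally, squaring $u=p+w_x/N$ and using
$\int pw_x\,dx=0$ gives
\[
\Ly_N(w)=N^2\|u\|_{L^2}^2-(N^2-1)\|w\|_{L^2}^2,
\]
which is therefore constant too.
\end{proof}

Now let $\phi=W_N(\psi)$, and define
\[
E_N(u)=\Ly_N(w)-\Ly_N(\phi)+\big(\|w\|_{L^2}^2-\|\phi\|_{L^2}^2\big)^2,
\qquad w=W_N(u).
\]
This functional is translation invariant, and Claim~\ref{claim2} gives (a).
Applied to $\psi(x-t)$, the same claim shows that $\phi(x-t)$ solves
\eqref{gardner}. Integrating once,
\[
\phi''-\phi+\phi^2-\frac2{9N^2}\phi^3=0 .
\]
In other words, $\phi$ is a critical point of $\Ly_N$.

For (b) and (c), let $\|f\|_{L^2}\leq\delta\leq1$ and $z=W_N(\psi+f)-\phi$. We apply
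\eqref{diff} to the pair $0,\psi$ and to the pair $\psi,\psi+f$. With \eqref{I2},
this yields
\begin{equation}\label{bounds}
\|\phi\|_{H^1}\lesssim1,\qquad\|\phi-\psi\|_{L^2}\lesssim N^{-1},\qquad
\|z\|_{L^2}\lesssim\delta .
\end{equation}
Since $\phi$ is critical, we have the exact expansions
\begin{align*}
\Ly_N(\phi+z)-\Ly_N(\phi)
&=q(z)+\int\Big(2(\psi-\phi)-\frac23z+\frac{6\phi^2+4\phi z+z^2}{9N^2}\Big)z^2\,dx,\\
\|\phi+z\|_{L^2}^2-\|\phi\|_{L^2}^2
&=2\langle z,\psi\rangle+\langle z,2(\phi-\psi)+z\rangle .
\end{align*}
The remainders are estimated by \eqref{bounds} and the inequalities
\[
\int|g|z^2\,dx\lesssim\|g\|_{L^2}\|z\|_{H^1}^2,\qquad
\int z^4\,dx\lesssim\|z\|_{L^2}^2\|z\|_{H^1}^2 .
\]
No smallness of $\|z\|_{H^1}$ is needed here. We obtain
\begin{equation}\label{expand}
E_N(\psi+f)=q(z)+4\langle z,\psi\rangle^2
+O\big((\delta+N^{-1})\|z\|_{H^1}^2\big).
\end{equation}
As $\|z\|_{H^1}\sim\|I_Nf\|_{H^1}$, this proves (b). If also
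$\langle f,\psi'\rangle=0$, then by \eqref{diff}
\[
|\langle z,\psi'\rangle|=|\langle z-f,\psi'\rangle|\lesssim N^{-1}\|z\|_{H^1}.
\]
So \eqref{coercive} and \eqref{expand} give
$E_N(\psi+f)\geq\big(c-O(\delta+N^{-1})\big)\|z\|_{H^1}^2$ with an absolute $c>0$.
Fixing $\delta$ small and $N_0$ large proves (c).
\end{proof}

\section{Final Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0<s<1$ and $\lambda>0$, splitting the integral at $N=\sqrt\lambda$ shows that
\[
\lambda^s=2s(1-s)\int_0^\infty\min(\lambda,N^2)\,N^{2s-3}\,dN .
\]
The range $N<N_0$ contributes at most $N_0^2$ to the right side. Taking
$\lambda=1+\xi^2$ and using \eqref{I1}, we get
\begin{equation}\label{Hs}
\|f\|_{H^s}^2\sim\|f\|_{L^2}^2
+s(1-s)\int_{N_0}^\infty\|I_Nf\|_{H^1}^2\,N^{2s-3}\,dN .
\end{equation}
This holds trivially for $s=0$ as well.

Suppose first that $u_0\in H^\infty$ and $\sigma<\sigma_0$. Take any element of
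$\Sigma$ whose $H^s$ distance from $u_0$ is less than $\sigma_0$. After a
translation we may assume that it is $\psi$. Then $f_0=u_0-\psi$ satisfies
$\|f_0\|_{L^2}<\sigma_0$, and Proposition~\ref{prop} bounds each term on the right
of \eqref{Hs} for $f(t)$ by the same term for $f_0$. Hence
\[
\dist_{H^s}(u(t),\Sigma)\leq\|f(t)\|_{H^s}\leq C\|f_0\|_{H^s}
\qquad\text{for all }t\in\R .
\]
Taking the infimum over the chosen element of $\Sigma$ gives
\[
\dist_{H^s}(u(t),\Sigma)\leq C\dist_{H^s}(u_0,\Sigma).
\]
For fixed $t$, both sides are continuous functions of $u_0\in H^s$. Since
$H^\infty$ is dense in $H^s$, the inequality holds on the whole open set
$\{u_0:\dist_{H^s}(u_0,\Sigma)<\sigma_0\}$.
\end{proof}

\end{document}
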